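\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\ue}[1]{\hat{\mathrm{e}}_{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Magnetization and edge current of interacting lattice fermions:
the optimal locality condition and its removal by a weak random field}
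\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the edge current of two-dimensional lattice fermions with finite-range interactions equals their magnetization at every temperature, zero included, as soon as the magnetic field has an arbitrarily weak Gaussian random component. Nothing is assumed about the equilibrium state. The pressure is continuously differentiable in the field, and the current, averaged along the edge, converges almost surely to its derivative, whatever the boundary terms.

For a homogeneous field, Lampart, Moscolari, Teufel and Wessel derived the equality from local indistinguishability of the Gibbs state with summable decay. We show that decay $o(1/n)$ suffices, and that the error in a box of size $L$ is $O(1/L)$ if the decay has a finite first moment. Examples show that this rate is attained, that decay $O(1/n)$ does not suffice for a bound uniform in the temperature, and that with no hypothesis the equality can fail at a fixed positive temperature. The main intermediate result is an Imry--Ma theorem for random fluxes.
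\end{abstract}

\tableofcontents

\section{Introduction}

We show that for interacting lattice fermions in two dimensions the edge current equals the magnetization at all temperatures and in every phase, provided the magnetic field has an arbitrarily weak random component. In a strictly homogeneous field this form of bulk-edge correspondence needs some locality of the equilibrium state, and we find the rate of decay at which temperature-independent bounds break down.

For non-interacting fermions at positive temperature the equality was proved by Cornean, Moscolari and Teufel~\cite{CMT}. Lampart, Moscolari, Teufel and Wessel~\cite{LMTW} extended it to finite-range interactions under the hypothesis of \emph{local indistinguishability}: truncating the Hamiltonian at distance $n$ from an observable changes its thermal expectation by at most $\zeta(n)$, with $\zeta$ summable. This holds at high temperature~\cite{KGK} and is closely tied to decay of correlations~\cite{CMTW,Becker}. It can rarely be verified for a strongly interacting model at low temperature, so one would like to know whether it is needed.

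To describe the answer, consider a box of side $2L+1$ in a homogeneous field $b$. Let $m_L$ be the magnetization and $I_L$ the current through a cut from the lower edge to the centre. The main theorem of~\cite{LMTW} bounds $|m_L-I_L|$ by a constant times
\begin{equation}\label{eq:old}
  \min_d\Bigl(\frac{d^2}{L}+\sum_{n\ge d-d_0}\zeta(n)\Bigr),
\end{equation}
with $d_0$ fixed. Our Theorem~\ref{thm:clean} replaces this by
\[
  |m_L-I_L|\le\frac{C}{L}\Bigl(1+\sum_{n=0}^{L}(n+1)\,\zeta(n)\Bigr),
\]
which tends to zero whenever $\zeta(n)=o(1/n)$. Theorem~\ref{thm:examples} shows that the rate $1/L$ is attained and that $o(1/n)$ cannot be weakened to $O(1/n)$. It also gives a model at fixed positive temperature in which magnetization and edge current differ in the limit. Thus, in a homogeneous field, the equality without a hypothesis is false.

Our main result is that it becomes true when the flux through each plaquette is $b+\sigma\xi_z$, with independent standard Gaussians $\xi_z$ and arbitrarily small $\sigma>0$. By Theorem~\ref{thm:random}, the limiting pressure $p$ is then continuously differentiable in $b$, and the expected magnetization and edge current both converge to $\partial_b p$. The error bound is uniform in the temperature, the chemical potential and the boundary terms. By Theorem~\ref{thm:as}, the current per unit length of the edge converges almost surely.

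The key ingredient is a version of the rounding effect predicted by Imry and Ma~\cite{IM}. It was proved by Aizenman and Wehr~\cite{AW}, extended to quantum systems in~\cite{AGL}, and made quantitative in~\cite{AP,DHP}. We take from these works the comparison of Gaussian fluctuations with a surface energy, and the idea of making that comparison on many scales. Their theorems do not apply here, because they need the disorder to couple linearly to a bounded local observable. A flux instead changes the hopping phases along a string that runs to the boundary. The free energy is not concave in it, the conjugate quantity is a sum of currents along the whole string, and the flux inside a region is felt outside through the Aharonov--Bohm effect. We overcome this by using the periodicity of the free energy in each flux, which yields a bound on the expected current that does not depend on the length of the string (Lemma~\ref{lem:apriori}).

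We close with further remarks on related work. Describing equilibrium currents by the derivatives of the free energy with respect to local fluxes is familiar in physics; see~\cite{NRLBR} and, for non-interacting electrons, the recent papers~\cite{Daido,Veiga}. The decay of bulk currents used in Theorem~\ref{thm:clean} is the version of Bloch's theorem found in~\cite{LMTW}; other versions are in~\cite{Watanabe,BF}. Decoupled rings and chains also serve as examples in~\cite{Watanabe}, and the sensitivity of the magnetization of a metal to its boundary at very low temperature is studied in~\cite{MC}. For the equality of bulk and edge transport coefficients at zero temperature we refer to~\cite{EGS} in the disordered case and to~\cite{MP} in the weakly interacting case.

\section{Mathematical framework and main results}

\subsection{The Hamiltonian}

We use the setting of~\cite{LMTW}, written so that the field may vary in space. The lattice $\Z^2$ carries the $\ell^1$-distance. Each site has $s$ fermionic modes $a_x=(a_{x,1},\dots,a_{x,s})$ and the number operator $\N_x=a_x^*a_x$. Fix integers $D\ge R\ge1$ and a number $C_0$. Constants called $C$ depend only on $s,R,D,C_0$.

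A \emph{sample} is a finite rectangle $\Lambda\subset\Z^2$ together with hopping matrices $T(x,y)=T(y,x)^*$ and self-adjoint interactions $\Phi(X)$ acting on the modes in $X\subset\Lambda$. These terms have norm at most $C_0$ and vanish if $\dist(x,y)>R$, respectively $\diam X>R$. Each $\Phi(X)$ commutes with every $\N_x$.

We fix one translation-invariant choice of such terms on $\Z^2$, the \emph{bulk}. A sample is \emph{homogeneous on} $V\subset\Lambda$ if its terms supported in $V$ are those of the bulk. A \emph{family} is a sequence of samples on the boxes
\[
  \Lambda_L=\{-L,\dots,L\}\times\{0,\dots,2L\}
\]
that are homogeneous on $\{x:\dist(x,\Z^2\setminus\Lambda_L)>D\}$. The remaining \emph{boundary terms} are arbitrary. A family has \emph{only a lower edge} if it differs from the bulk only by $L$-independent terms supported in $\Z\times\{0,\dots,D-1\}$. This is the class in which the theorems of~\cite{LMTW} are stated.

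The bond $e=(k,z)$ leads from $z$ to $z+\ue k$. A plaquette is labelled by its lower left corner, and $\Lambda^*$ is the set of plaquettes of $\Lambda$. For $x\ne y$, move the segment from $y$ to $x$ slightly to its left or to its right, and list the unit cells centred at lattice points that it visits. This gives two shortest lattice paths from $y$ to $x$, possibly equal. Let $w_e(x,y)\in\{0,\pm\frac12,\pm1\}$ be the average over the two paths of the signed number of times that $e$ is used. For a real function $A$ on bonds put $A(x,y)=\sum_e w_e(x,y)A_e$, $A(x,x)=0$, and
\[
  H(A)=\sum_{x,y\in\Lambda}\e^{\I A(x,y)}\,a_x^*\,T(x,y)\,a_y+\sum_{X\subset\Lambda}\Phi(X).
\]
The flux through the plaquette $z$ is the clockwise circulation
\[
  \phi_z=A_{2,z}+A_{1,z+\ue2}-A_{2,z+\ue1}-A_{1,z}.
\]
The choice $A_{1,z}=bz_2$, $A_{2,z}=0$ has $\phi\equiv b$. Since reflection in the midpoint of the segment exchanges the two paths, it gives $A(x,y)=\frac b2(x_2+y_2)(x_1-y_1)$, which is the Peierls phase of~\cite{LMTW}.

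For $\beta>0$ and $\mu\in\R$, with $\N=\sum_x\N_x$, the free energy and the Gibbs state are
\[
  F=-\beta^{-1}\ln\tr\e^{-\beta(H(A)-\mu\N)},\qquad \rho=\e^{-\beta(H(A)-\mu\N-F)}.
\]
At $\beta=\infty$ all finite-volume quantities are defined as limits $\beta\to\infty$. We consider the fields
\begin{equation}\label{eq:field}
  \phi_z=b+\sigma\xi_z,\qquad 0\le\sigma\le1,
\end{equation}
where $(\xi_z)_{z\in\Z^2}$ are independent standard Gaussian variables. The field is \emph{homogeneous} if $\sigma=0$.

\begin{definition}[Local indistinguishability in the bulk~\cite{LMTW}]
Let $\sigma=0$ and let $\zeta\ge0$ be a non-increasing null sequence. For $\Lambda'\subset\Lambda_L$ let $\rho_{L,\Lambda'}$ be the Gibbs state obtained by keeping only the terms supported in $\Lambda'$, and put $\rho_L=\rho_{L,\Lambda_L}$. A family satisfies \emph{local indistinguishability with $\zeta$-decay} at $(\beta,\mu,b)$ if there is a non-decreasing function $g$ with $g((2R+1)^2+1)=1$ such that
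\[
  |\tr(\rho_LO)-\tr(\rho_{L,\Lambda'}O)|\le\|O\|\,g(|X|)\,\zeta\bigl(\dist(X,\Z^2\setminus\Lambda')\bigr)
\]
for all $L$, all $X\subset\Lambda'\subset\Lambda_L$ and all operators $O$ on the modes in $X$.
\end{definition}

\subsection{The edge current and the magnetization}

The current operator of the bond $e=(k,z)$ is $J_e=\partial H/\partial A_e$. It is supported within distance $R$ of $z$, and $\|J_e\|\le C_J$ for a constant $C_J\le C$. Put $j_e=\tr(\rho J_e)$. In $\Lambda_L$, the total current through the vertical cut from the lower edge to the plaquette $z$ is
\begin{equation}\label{eq:psi}
  \psi_z=-\sum_{n=0}^{z_2}j_{1,(z_1,n)}.
\end{equation}
The edge current studied in~\cite{LMTW} is
\[
  I_L=\psi_{(0,L-1)}.
\]
The operators $J_e$ are the same as there. Our minus sign, which is absent from the definition in~\cite{LMTW}, orients the current so that it is compared with $+m_L$.

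We also use the current per unit length of the edge, with a linear cutoff at depth $1\le d\le 2L$. With $\Sigma=\{z\in\Lambda_L^*:z_2<d\}$ it is
\[
  \bar I_L^{\,d}=\frac1{|\Sigma|}\sum_{z\in\Sigma}\psi_z
  =-\frac1{2L}\sum_{z\in\Sigma}\Bigl(1-\frac{z_2}{d}\Bigr)j_{1,z}.
\]
With the sign convention of~\cite{LMTW}, the pressure and the magnetization are
\[
  p_L=F/|\Lambda_L|,\qquad m_L=\partial_b\,p_L,
\]
where the derivative is taken at fixed $\xi$.

\subsection{Main results}

We begin with the homogeneous field.

\begin{maintheorem}\label{thm:clean}
Let $\sigma=0$ and $\beta\in(0,\infty]$. If a family satisfies local indistinguishability with $\zeta$-decay at $(\beta,\mu,b)$, then for all $L$
\[
  |m_L-I_L|\le\frac{C}{L}\Bigl(1+\sum_{n=0}^{L}(n+1)\,\zeta(n)\Bigr).
\]
In particular, $m_L-I_L\to0$ if $n\zeta(n)\to0$, and $m_L-I_L=O(1/L)$ if $\sum_n n\zeta(n)<\infty$.
\end{maintheorem}

\begin{remark}
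Every non-increasing summable $\zeta$ satisfies $n\zeta(n)\to0$. For $\zeta(n)\sim n^{-1-\gamma}$ the bound~\eqref{eq:old} is of order $L^{-\gamma/(\gamma+2)}$. Ours is of order $L^{-\gamma}$ for $0<\gamma<1$ and $L^{-1}$ for $\gamma>1$. For exponential decay, $(\ln L)^2/L$ improves to $1/L$.
\end{remark}

The next theorem shows that the rate is optimal, that the threshold is optimal, and that some hypothesis is necessary.

\begin{maintheorem}\label{thm:examples}
Let $\sigma=\mu=b=0$. Each of the following occurs for some family with only a lower edge.
\begin{enumerate}[label=(\alph*)]
\item For all large $\beta$, local indistinguishability holds with finitely supported $\zeta$, and $L(I_L-m_L)$ has a positive limit.
\item Local indistinguishability holds for all $\beta\in(0,\infty]$ with one and the same $\zeta(n)=C/(n+1)$, and at $\beta=\infty$ we have $m_L\to\frac16$ and $I_L\to\frac12$.
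\item There are $\beta<\infty$ and $c>0$ such that, for every sequence $d_L=o(L)$ and all large $L$,
\[
  I_L-m_L\ge c\qquad\text{and}\qquad m_L-\bar I_L^{\,d_L}\ge c.
\]
\end{enumerate}
\end{maintheorem}

In (b) one can also choose finite $\beta_L$ along which $I_L-m_L\to\frac13$. Hence a bound that depends only on the family and on $\zeta$, as do~\eqref{eq:old} and Theorem~\ref{thm:clean}, cannot tend to zero when $\zeta(n)=C/(n+1)$.

In a random field no hypothesis on the state is needed. For $d\ge1$ put
\[
  \varepsilon(d)=\sigma^{-3}\bigl(\ln\ln(d+2)\bigr)^{-1/2}.
\]

\begin{maintheorem}\label{thm:random}
Let $0<\sigma\le1$, $\beta\in(0,\infty]$ and $\mu,b\in\R$. For every family the following holds.
\begin{enumerate}[label=(\alph*)]
\item The pressure $p_L$ converges, almost surely and in mean, to a non-random limit $p$ that does not depend on the boundary terms. It is continuously differentiable in $b$. Put $m=\partial_b\,p$.
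\item For every $L$ and every square $Q\subset\Lambda_L^*$ of $d\times d$ plaquettes,
\[
  \frac1{d^2}\sum_{z\in Q}|\Ex\psi_z-m|\le C\varepsilon(d).
\]
\item For all $L$ and $1\le d\le2L$,
\[
  |\Ex\, m_L-m|\le C\varepsilon(L),\qquad |\Ex\,\bar I_L^{\,d}-m|\le C\varepsilon(d).
\]
\end{enumerate}
\end{maintheorem}

Since $\varepsilon(d)$ does not depend on $L$, part (c) also says that the net current is carried near the edge. For the edge current the expectation can be dropped.

\begin{maintheorem}\label{thm:as}
In the setting of Theorem~\ref{thm:random}, for $1\le d\le2L$ and $0<t\le1$,
\[
  \Prob\bigl(|\bar I_L^{\,d}-m|>C\varepsilon(d)+t\bigr)\le4\exp\Bigl(-\frac{t^4L}{Cd^5}\Bigr).
\]
Consequently, if $d_L\to\infty$ and $d_L\le L^{1/6}$, then almost surely
\[
  \lim_{L\to\infty}\bar I_L^{\,d_L}=\partial_b\,p(\beta,\mu,b).
\]
\end{maintheorem}

\begin{remark}
The bulk density is $\nu=-\partial_\mu p$, so $\partial_\mu m=-\partial_b\nu$ in the sense of distributions. The derivative of the limiting edge current with respect to $\mu$ is therefore given by the St\v reda formula, at every temperature and without a gap assumption.
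\end{remark}

\begin{remark}\label{rem:small}
The disorder may be switched off in the limit. Let $p^0$ be the limiting pressure for $\sigma=0$. We show in Section~\ref{sec:limit} that $|p-p^0|\le C\sqrt\sigma$. Taking $\sigma=(\ln\ln L)^{-1/7}$ and $d_L=\lceil\sqrt L\,\rceil$ in Theorem~\ref{thm:random} gives, for every family and every temperature,
\[
  \lim_{L\to\infty}\int_{b_1}^{b_2}\Ex\,\bar I_L^{\,d_L}\,\mathrm{d}b=p^0(b_2)-p^0(b_1).
\]
\end{remark}

\begin{remark}
Some questions remain open. For $\sigma=0$, we do not know whether local indistinguishability with decay slower than $o(1/n)$ suffices at a \emph{fixed} finite $\beta$. For $\sigma>0$, Theorem~\ref{thm:random}(b) controls most cuts but not a prescribed one such as that of $I_L$, and $m_L$ itself is controlled only in expectation. We make no claim that $\varepsilon(d)$ is optimal.
\end{remark}

\section{Proofs}

\subsection{Flux derivatives of the free energy}

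\begin{lemma}\label{lem:flux}
Consider any sample and $\beta<\infty$.
\begin{enumerate}[label=(\alph*)]
\item $F$ depends on $A$ only through $\phi\in\R^{\Lambda^*}$. It is smooth and $4\pi$-periodic in each $\phi_z$. With $\psi_z=\partial F/\partial\phi_z$ on $\Lambda^*$ and $\psi_z=0$ elsewhere,
\begin{equation}\label{eq:curl}
  j_{1,z}=\psi_{z-\ue2}-\psi_z,\qquad j_{2,z}=\psi_z-\psi_{z-\ue1}.
\end{equation}
In $\Lambda_L$ this agrees with~\eqref{eq:psi}, and
\begin{equation}\label{eq:mean}
  m_L=\frac1{(2L+1)^2}\sum_{z\in\Lambda_L^*}\psi_z.
\end{equation}
\item For all $A$ and $A'$ we have $F(A+A')\le F(A)+\sum_e j_e(A)A'_e+C\sum_e(A'_e)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the gradient of a function $\chi$ to $A$ adds $\chi(x)-\chi(y)$ to $A(x,y)$. This is conjugation by $\exp(\I\sum_x\chi(x)\N_x)$, which leaves $F$ and the $j_e$ unchanged. On a rectangle, two fields $A$ with the same fluxes differ by a gradient. Every $\phi$ is realized by
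\begin{equation}\label{eq:gauge}
  A_{2,z}=0,\qquad A_{1,z}=-\sum_{n\ge z_2}\phi_{(z_1,n)},
\end{equation}
where the sum runs over plaquettes of $\Lambda$. As $2w_e$ is an integer, $H(A)$ is $4\pi$-periodic in each $A_e$. Finally $j_e=\partial F/\partial A_e$, and the chain rule gives~\eqref{eq:curl} and~\eqref{eq:mean}.

For (b), the Gibbs variational principle gives
\[
  F(A+A')-F(A)\le\tr\bigl(\rho(A)\,(H(A+A')-H(A))\bigr).
\]
Now use $|\e^{\I u}-1-\I u|\le u^2/2$ and the finite range of $T$.
\end{proof}

The identities~\eqref{eq:curl} and~\eqref{eq:mean} persist at $\beta=\infty$.

\subsection{Proof of Theorem~\ref{thm:clean}}

Call $\delta(z)=\min\{z_1+L,\,L-1-z_1,\,z_2,\,2L-1-z_2\}$ the \emph{depth} of $z\in\Lambda_L^*$. Let $\kappa_t$ be the maximum of $|j_e|$ over the sides $e$ of plaquettes of depth at least $t$.

\subsubsection{Bloch's theorem}

The following statement and its proof are from~\cite{LMTW}. We repeat the short argument to include all our boundary terms and $\beta=\infty$.

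\begin{proposition}\label{prop:bloch}
Under the hypothesis of Theorem~\ref{thm:clean}, $\kappa_t\le2C_J\,\zeta(t-R-D)$ for $t\ge R+D$.
\end{proposition}

\begin{proof}
For $r\ge R$ let $u_k(r)$ be the expectation of $J_{k,z}$ in the Gibbs state of the bulk terms in the ball of radius $r$ around $z$. By translation and gauge invariance it does not depend on $z$. If $\dist(z,\Z^2\setminus\Lambda_L)>r+D$, local indistinguishability gives
\[
  |j_{k,z}-u_k(r)|\le C_J\,\zeta(r-R).
\]
By~\eqref{eq:curl}, $\sum_{n=0}^{2L}j_{1,(0,n)}=0$ and $\sum_{n=-L}^{L}j_{2,(n,L)}=0$. The last estimate applies to all but $2(r+D)$ terms of each sum. Dividing by $2L+1$ and letting $L\to\infty$ yields $|u_k(r)|\le C_J\zeta(r-R)$. Take $r=t-D$.
\end{proof}

\subsubsection{Magnetization in finite systems}

From a plaquette of depth $t<L-1$ one reaches a plaquette of depth $t+1$ in at most two steps through plaquettes of depth at least $t$. The four plaquettes of depth $L-1$ are within two steps of $(0,L-1)$. By~\eqref{eq:curl},
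\[
  |\psi_z-I_L|\le2\sum_{t=\delta(z)}^{L-1}\kappa_t,\qquad |I_L|\le\sum_{t=0}^{L-1}\kappa_t.
\]
At most $8L(t+1)$ plaquettes have depth at most $t$, so
\[
  \sum_{z\in\Lambda_L^*}|\psi_z-I_L|\le16L\sum_{t=0}^{L-1}(t+1)\kappa_t.
\]
Since $|\Lambda_L^*|=4L^2$ and $1-4L^2/(2L+1)^2\le1/L$, formula~\eqref{eq:mean} gives
\[
  |m_L-I_L|\le\frac5L\sum_{t=0}^{L-1}(t+1)\kappa_t.
\]
Insert Proposition~\ref{prop:bloch}, and $\kappa_t\le C_J$ for $t<R+D$. This proves Theorem~\ref{thm:clean}.\qed

\subsection{Proof of Theorem~\ref{thm:examples}}

All three examples are built from rings. Consider $N$ modes arranged in a cycle, with $N$ divisible by $4$. Let the hopping amplitudes have modulus one, with clockwise product $\e^{\I\vartheta}$. The one-particle energies are $2\cos((2\pi k+\vartheta)/N)$, $0\le k<N$. The free energy $f_N(\vartheta)$ at $\mu=0$ is even and $2\pi$-periodic. For $0<\vartheta<2\pi$ no energy vanishes, and the negative ones add up to $-2\cos((\vartheta-\pi)/N)/\sin(\pi/N)$. Therefore
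\begin{equation}\label{eq:ring}
  \lim_{\beta\to\infty}f_N'(-\pi/2)=\frac1{N\cos(\pi/2N)}.
\end{equation}
The free energy of an open chain does not depend on the phases of its amplitudes.

\subsubsection{The rate}\label{sec:rate}

Take $s=4$ and attach to every $z$ the ring of modes
\[
  (z,1)\to(z+\ue2,3)\to(z+\ue1,4)\to(z,2)\to(z,1).
\]
The first three amplitudes are $1$. The last is given by the on-site term $-\I a_{z,1}^*a_{z,2}+\text{h.c.}$ The rings are disjoint and have diameter $2$, so the Gibbs states factorize and we may take $\zeta(n)=0$ for $n\ge3$.

The complete rings in $\Lambda_L$ are those with $z\in\Lambda_L^*$. Each encloses half of its plaquette, so $\vartheta=(\phi_z-\pi)/2$. Hence $\psi_z=\kappa:=\frac12f_4'(-\pi/2)$ for all $z\in\Lambda_L^*$, and $\kappa>0$ for large $\beta$ by~\eqref{eq:ring}. Then~\eqref{eq:mean} gives $L(I_L-m_L)\to\kappa$, which is (a).

\subsubsection{The threshold}

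Take $s=2$, $u=(1,1)$ and $v=(1,-1)$. Mode $1$ hops with amplitude $1$ along $\pm u$, and mode $2$ along $\pm v$. With $W_x=a_{x,1}^*a_{x,2}+\text{h.c.}$, define the bulk terms
\[
  \Phi(\{x\})=\Phi(\{x,x\pm u,x\pm v\})=W_x,\qquad
  \Phi(\{x,x\pm u\})=\Phi(\{x,x\pm v\})=-W_x,
\]
where each set contains both signs. After restriction to $\Lambda'\ni x$, the coefficient of $W_x$ is $1$ if each of the two modes at $x$ has lost a neighbour, and $0$ otherwise. On the row $x_2=0$ we add the edge term that replaces $W_x$ by $-\I a_{x,2}^*a_{x,1}+\text{h.c.}$

The Hamiltonian is quadratic. In every restriction, each mode is coupled to at most two others with amplitudes of modulus one. The one-particle operators therefore have norm at most $2$.

\emph{Currents.} In $\Lambda_L$ the chains are reflected at the boundary. They form two open chains along the diagonals, and $2L-1$ rings of $N=4L+4$ modes. Ring number $t$, for $|t|<L$, runs along the rectangle with corners
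\[
  (t,0),\quad(-L,L+t),\quad(-t,2L),\quad(L,L-t).
\]
Its phase is $\vartheta=-\pi/2+\sum_zn_t(z)\phi_z$, where $n_t(z)\in\{0,\frac12,1\}$ is the area of the plaquette $z$ inside the rectangle. We have
\[
  \sum_zn_t(z)=2(L^2-t^2),\qquad\sum_tn_t\bigl((0,L-1)\bigr)=2L-\tfrac32.
\]
At $\beta=\infty$, formula~\eqref{eq:ring} gives $\psi_z=(4L)^{-1}(1+o(1))\sum_tn_t(z)$, with the same factor for all $z$. Hence $I_L\to\frac12$. Since $\sum_t2(L^2-t^2)\sim\frac83L^3$, also $m_L\to\frac16$.

\emph{Local indistinguishability.} We use Selberg's polynomials~\cite[Chapter~1]{Montgomery}. For every arc of the circle and every $r\ge0$ there are trigonometric polynomials of degree at most $r$, one below and one above the indicator of the arc, whose means differ by at most $2/(r+1)$. Apply this to the arc $\{2\cos\theta\le E\}$ and symmetrize in $\theta$. We obtain polynomials $P_\pm$ of degree at most $r$ with
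\[
  P_-\le\chi_E\le P_+\ \text{ on }[-2,2],\qquad
  \int_0^{2\pi}(P_+-P_-)(2\cos\theta)\,\frac{\mathrm{d}\theta}{2\pi}\le\frac2{r+1},
\]
where $\chi_E$ is the indicator of $(-\infty,E]$.

Let $h$, $h'$ and $h_0$ be the one-particle operators on $\Lambda_L$, on $\Lambda'$ and on $\Z^2$; the last describes infinite decoupled chains. Let $n=\dist(X,\Z^2\setminus\Lambda')$ and $r=\lfloor(n-1)/2\rfloor$. The three operators act identically on modes at distance at least $3$ from $\Z^2\setminus\Lambda'$. So a polynomial of degree at most $r$ in any of them has the same matrix elements between modes in $X$. The spectral measure of $h_0$ at a mode is the law of $2\cos\theta$. Since
\[
  0\le\chi_E(h)-P_-(h)\le(P_+-P_-)(h),
\]
the diagonal elements of $\chi_E(h)-P_-(h)$ in $X$ are at most $2/(r+1)$. By positivity, the same bound holds for the modulus of its off-diagonal elements in $X$. The same is true for $h'$. Thus the matrix elements of $\chi_E(h)-\chi_E(h')$ in $X$ are bounded by $4/(r+1)\le8/n$.

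The Fermi function is an average of the $\chi_E$. The two-point functions of $\rho_L$ and $\rho_{L,\Lambda'}$ in $X$ therefore differ by at most $8/n$, for every $\beta$. By Wick's rule, the expectations of an operator $O$ on $X$ differ by at most $\|O\|\,g_0(|X|)/n$, with an increasing function $g_0$ independent of $\beta$. Normalizing $g_0$ gives (b).

\subsubsection{Phase coexistence}

We add a fifth, immobile mode to the model of Section~\ref{sec:rate} and put $S_x=2a_{x,5}^*a_{x,5}-1$. We multiply the on-site term of the ring at $z$ by $S_z$, so that $\vartheta=(\phi_z-\pi S_z)/2$. The $S_x$ commute with the Hamiltonian. Since $f_4$ is even, the rings do not affect their distribution at $\phi=0$, and
\begin{equation}\label{eq:spin}
  \psi_z=\kappa\,\langle S_z\rangle.
\end{equation}

Write $x\sim y$ if $x-y\in\{\pm\ue2,\pm(1,2)\}$. In the coordinates $(x_1,k)$, with $k=x_2-2x_1$, this is the square lattice. Let $\eta_x=1$ if $k>0$ and $\eta_x=-1$ otherwise. We give the spins the Ising energy $-\sum_{x\sim y}S_xS_y$ with boundary condition $\eta$ outside $\Lambda_L$.

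This energy comes from a family with only a lower edge. Indeed, the bulk terms $-S_xS_y+S_x+S_y$ on $\{x,y\}$, for $x\sim y$, and $-4S_x$ on $\{x\}$ produce the plus boundary condition. The bulk terms $2S_x$ on $\{x\}$ and $-2S_x$ on $\{x,x+\ue1\}$ change it to minus along the right side. It remains to add the edge terms $2S_x\,\#\{y\sim x:y_2<0,\ \eta_y=-1\}$, which do not depend on $L$.

We apply Peierls' argument in the coordinates $(x_1,k)$. Among the Ising bonds that touch $\Lambda_L$, let $\Gamma$ be the set of duals of those with unequal spins. For $S=\eta$ it is a straight path $\gamma_0$ of length $L+1$ at height $k=\frac12$. In general $\Gamma\triangle\gamma_0$ ranges over all even subgraphs of these dual bonds, and $\Gamma$ has weight $\e^{-2\beta|\Gamma|}$. Let $Z$ be the sum of these weights, and $Z_0$ the sum of the same weights over the even subgraphs. Then $Z\ge\e^{-2\beta(L+1)}Z_0$. Removing a path or a cycle from $\Gamma$ shows that
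\[
  \Prob(\gamma\subset\Gamma)\le\e^{-2\beta(|\gamma|-L-1)},\qquad
  \Prob(\gamma'\subset\Gamma)\le\e^{-2\beta|\gamma'|}
\]
for every path $\gamma$ joining the ends of $\gamma_0$ and every cycle $\gamma'$. Here $\Prob$ is the Ising measure.

Put $\alpha=1/100$ and fix a large $\beta$. There are at most $4^n$ such paths of length $n$. So with probability tending to one, $\Gamma$ contains a path $\gamma$ of length less than $(1+\alpha)(L+1)$. Such a path stays in the strip $|k-\frac12|\le\alpha(L+1)$. For $x$ outside this strip, $S_x\ne\eta_x$ then forces a cycle in $\Gamma\setminus\gamma$ around $x$. That has probability at most $\sum_{n\ge4}n4^n\e^{-2\beta n}\le\alpha/2$. Hence $|\langle S_x\rangle-\eta_x|\le2\alpha$ outside the strip for large $L$.

For large $L$ the strip occupies a fraction at most $\alpha$ of each row of $\Lambda_L^*$, and it does not contain $(0,L-1)$. The average of $\eta$ over $\Lambda_L^*$ tends to $\frac12$, and its average over the lowest $d_L$ rows tends to $0$. By~\eqref{eq:spin}, the numbers $I_L/\kappa$, $m_L/\kappa$ and $\bar I_L^{\,d_L}/\kappa$ are eventually within $5\alpha$ of $1$, $\frac12$ and $0$. This proves (c) with $c=\kappa/3$.\qed

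\subsection{Proof of Theorem~\ref{thm:random}}

Until the last step we take $\beta<\infty$. All constants are independent of $\beta$, $\mu$, $b$ and $\sigma$. Put
\[
  \tau^2=\sigma^2/2,\qquad M=4\pi C_J/\tau^2.
\]
We split the disorder into two independent halves of variance $\tau^2$. One half makes the free energy uniformly Lipschitz in the fluxes, and the other drives the Imry--Ma argument.

\subsubsection{A uniform bound on the expected current}

\begin{lemma}\label{lem:apriori}
Consider any sample, any fixed fluxes, and $z\in\Lambda^*$. Add independent centred Gaussian variables of variance $\tau^2$ to the fluxes of $z$ and of all plaquettes vertically below it. Then $|\Ex\psi_z|\le M$.
\end{lemma}

\begin{proof}
Number these plaquettes $1,\dots,n$ from $z$ downwards. Let $B_k$ be the sum of the first $k$ added variables. In the gauge~\eqref{eq:gauge}, $B_k$ is subtracted from $A_e$ on the lower side of the $k$th plaquette, and nothing else changes. So $F=U(B_1,\dots,B_n)$, where $U$ is $4\pi$-periodic and $C_J$-Lipschitz in each variable, and
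\[
  \Ex\psi_z=\frac{\mathrm{d}}{\mathrm{d}h}\,\Ex\,U(B_1+h,\dots,B_n+h)\Big|_{h=0}.
\]

We use the reflection coupling~\cite{LR}. Realize the $B_k$ as the values at integer times of a Brownian motion $B_t$ of variance $\tau^2t$. For $0<h<4\pi$, let $Y_t$ be the process $h-2B_t$ stopped when it leaves $(0,4\pi)$. By the reflection principle, $B_t+Y_t$ has the law of $B_t+h$. The process $\e^{\tau^2t/8}\sin((h-2B_t)/4)$ is a martingale that vanishes at the stopping time, so
\[
  \Ex\sin(Y_t/4)=\e^{-\tau^2t/8}\sin(h/4).
\]
For $y\in[0,4\pi]$ we have $\dist(y,4\pi\Z)\le2\pi\sin(y/4)$. Therefore
\[
  |\Ex\,U(B+Y)-\Ex\,U(B)|\le2\pi C_J\,\frac h4\sum_{k\ge1}\e^{-\tau^2k/8}\le Mh.\qedhere
\]
\end{proof}

In particular, $|\Ex\psi_z|\le M$ for all $z$ in the field~\eqref{eq:field}.

\subsubsection{Decoupling of a square}

Let $Q$ be a square of $\ell\times\ell$ plaquettes and $V$ the set of their corners. Consider any sample with $V\subset\Lambda$ that is homogeneous on $V$. Let $Q^\downarrow$ consist of the plaquettes of $\Lambda$ that lie in $Q$ or vertically below it. Let $\xi''$ have independent $N(0,\tau^2)$ entries on $Q^\downarrow$ and vanish elsewhere. Let $\omega$ be any random flux configuration that is independent of $\xi''$ and vanishes on $Q$. For $q\in\R^Q$, extended by zero, put
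\begin{equation}\label{eq:class}
  \F(q)=\Ex\,F(q+\xi''+\omega).
\end{equation}
We denote by $\FF(Q)$ the convex hull of all functions obtained in this way. We shall use three facts.
\begin{enumerate}[label=(F\arabic*)]
\item Every $\F\in\FF(Q)$ is smooth, and $|\partial_z\F|\le M$ for $z\in Q$, by Lemma~\ref{lem:apriori}.
\item If $Q'\subset Q$ is a square, then fixing the variables outside $Q'$ turns an element of $\FF(Q)$ into an element of $\FF(Q')$. Indeed, those variables and the entries of $\xi''$ outside $Q'^\downarrow$ can be absorbed into $\omega$.
\item Let $\xi'\in\R^Q$ have independent $N(b,\tau^2)$ entries. For a sample as above in the field~\eqref{eq:field}, there is $\F\in\FF(Q)$ with $\Ex\psi_z=\Ex\,\partial_z\F(\xi')$ for all $z\in Q$. This remains true if the fluxes outside a set containing $Q^\downarrow$ are fixed at arbitrary values.
\end{enumerate}

Write $\osc G=\sup G-\inf G$.

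\begin{lemma}\label{lem:osc}
For $\F,\F'\in\FF(Q)$ we have $\osc(\F-\F')\le C\sigma^{-2}\ell$.
\end{lemma}

\begin{proof}
Let $\F$ be of the form~\eqref{eq:class}. Call a term of $H$ \emph{inner} if it is supported in $V$. Call an interaction \emph{outer} if its support is disjoint from $V$, and a hopping term \emph{outer} if the rectangle spanned by its endpoints is disjoint from $V$. Every other term involves a site outside $V$ within distance $R$ of $V$, so these terms have total norm at most $C\ell$. The inner and outer terms act on disjoint sets of modes. Hence, uniformly in $\phi$,
\[
  |F-F_{\rm in}-F_{\rm out}-\text{const}|\le C\ell.
\]
Here $F_{\rm in}$ is the free energy of the bulk on $V$, and $F_{\rm out}$ is that of the sample on $\Lambda$ with the outer terms only.

By Lemma~\ref{lem:flux}, $F_{\rm in}$ depends only on the fluxes in $Q$. Its contribution to $\F$ is therefore the same for all samples and all $\omega$.

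Next, $F_{\rm out}$ does not depend on $A_e$ if $e$ joins two sites of $V$. By~\eqref{eq:curl}, $\partial F_{\rm out}/\partial\phi_z$ is the same for all $z\in Q$. Thus $\Ex\,F_{\rm out}(q+\xi''+\omega)$ is a function of $\sum_zq_z$ alone. It is $4\pi$-periodic, and $M$-Lipschitz by Lemma~\ref{lem:apriori}. Its oscillation is at most $2\pi M$.

So $\F$ differs from one fixed function by a function of oscillation at most $C\ell+2\pi M$. This property passes to convex combinations, and the lemma follows.
\end{proof}

\subsubsection{The Imry--Ma estimate}

The influence of the surroundings on a square of side $\ell$ is measured by
\[
  \Delta(\ell)=\sup_{\F,\F'\in\FF(Q)}\ \frac1{\ell^2}\sum_{z\in Q}\bigl|\Ex\,\partial_z(\F-\F')(\xi')\bigr|.
\]
It does not depend on the position of $Q$, because the bulk is translation invariant.

\begin{proposition}\label{prop:IM}
For all $\ell\ge1$ we have $\Delta(\ell)\le C\varepsilon(\ell)$.
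\end{proposition}

\begin{proof}
By (F1), $\Delta\le2M$. Packing $Q$ with squares of side $r\le\ell$ and using (F2) gives
\begin{equation}\label{eq:sub}
  \Delta(\ell)\le\Delta(r)+4Mr/\ell,\qquad\text{and}\qquad\Delta(\ell)\le\Delta(r)\ \text{ if $r$ divides $\ell$}.
\end{equation}
We claim that for $\ell=Nr$, with $N$ an integer, and for every $K>0$,
\begin{equation}\label{eq:step}
  \Delta(r)\le\frac{C}{\sigma^3K}+\frac{2MK}N+\e^{K^2/2}\sqrt{4M\bigl(\Delta(r)-\Delta(\ell)\bigr)}.
\end{equation}

Let $G=\F-\F'$ with $\F,\F'\in\FF(Q)$, and let $v_z\in\{\pm1\}$ be the sign of $\Ex\,\partial_zG(\xi')$. Divide $Q$ into $N^2$ squares $Q_i$ of side $r$ and put
\[
  Z(q)=\Delta(r)-\frac1{\ell^2}\sum_i\sum_{z\in Q_i}v_z\,\Ex\,\partial_zG\bigl(\xi'_{Q_i},q_{Q\setminus Q_i}\bigr).
\]
By (F2), $0\le Z(q)\le2\Delta(r)\le4M$ for every $q$. Moreover
\[
  \Ex\,Z(\xi')=\Delta(r)-\frac1{\ell^2}\sum_{z\in Q}|\Ex\,\partial_zG(\xi')|.
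\]

Shifting a Gaussian vector with independent entries of variance $\tau^2$ by a vector of length $\lambda\tau$ multiplies its law by a density $W$ with
\begin{equation}\label{eq:shift}
  \Ex\,W^2=\e^{\lambda^2},\qquad\Ex\,|W-1|\le\lambda.
\end{equation}
Let $0\le h\le h_0:=K\tau/\ell$. The vector $hv$ has length at most $K\tau$, so the Cauchy--Schwarz inequality gives
\[
  \Ex\,Z(\xi'+hv)\le\e^{K^2/2}\sqrt{4M\,\Ex\,Z(\xi')}.
\]
The restriction of $hv$ to $Q_i$ has length at most $K\tau/N$. For $z\in Q_i$, removing this part of the shift changes $\Ex\,\partial_zG(\xi'+hv)$ by at most $2MK/N$, by (F1) and~\eqref{eq:shift}. Hence
\[
  \frac1{\ell^2}\frac{\mathrm{d}}{\mathrm{d}h}\Ex\,G(\xi'+hv)
  =\frac1{\ell^2}\sum_{z\in Q}v_z\,\Ex\,\partial_zG(\xi'+hv)
  \ge\Delta(r)-\Ex\,Z(\xi'+hv)-\frac{2MK}N.
\]
Average over $h\in[0,h_0]$. By Lemma~\ref{lem:osc}, the left-hand side then gives at most $\osc G/(K\tau\ell)\le C/(\sigma^3K)$. Choosing $G$ so that $\Ex\,Z(\xi')$ approaches $\Delta(r)-\Delta(\ell)$ proves~\eqref{eq:step}.

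Now let $N\ge3$. The numbers $\Delta(N^j)$, $0\le j\le N$, are non-increasing and lie in $[0,2M]$. So $\Delta(N^j)-\Delta(N^{j+1})\le2M/N$ for some $j<N$. Apply~\eqref{eq:step} with $r=N^j$ and $K^2=\frac12\ln N$:
\[
  \Delta(N^N)\le\Delta(N^j)\le\frac{C}{\sigma^3\sqrt{\ln N}}+\frac{2M\sqrt{\ln N}}N+\frac{\sqrt8\,M}{N^{1/4}}
  \le\frac{C}{\sigma^3\sqrt{\ln N}}.
\]
For large $\ell$ take the largest $N$ with $N^N\le\sqrt\ell$. Then $\ln N\ge\frac12\ln\ln\ell$, and~\eqref{eq:sub} gives the assertion. For bounded $\ell$ it follows from $\Delta\le2M$.
\end{proof}

\subsubsection{The thermodynamic limit}\label{sec:limit}

\begin{proposition}\label{prop:m}
There is a number $m=m(\beta,\mu,b)$, depending only on these parameters, on $\sigma$ and on the bulk, such that $|m|\le M$ and
\begin{equation}\label{eq:m}
  \frac1{\ell^2}\sum_{z\in Q}|\Ex\,\partial_z\F(\xi')-m|\le C\varepsilon(\ell)
\end{equation}
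for every square $Q$ of side $\ell$ and every $\F\in\FF(Q)$. Moreover,
\begin{equation}\label{eq:modulus}
  |m(\beta,\mu,b+h)-m(\beta,\mu,b)|\le C\varepsilon(\ell)\qquad\text{for }|h|\le\ell^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the sample on $\Lambda_L$ that has only bulk terms, in the field~\eqref{eq:field}. Let $c_L\in[-M,M]$ be the average of $\Ex\psi_z$ over $\Lambda_L^*$. For $2L\ge\ell$, each translate of this sample that contains $Q$ defines an element of $\FF(Q)$ by (F3). Let $\F_L$ be the mean of these elements. For $z\in Q$, the number $\Ex\,\partial_z\F_L(\xi')$ is the average of $\Ex\psi$ over a square of side $2L-\ell+1$ in $\Lambda_L^*$. So
\[
  |\Ex\,\partial_z\F_L(\xi')-c_L|\le CM\ell/L.
\]
Comparing $\F_L$ with $\F_{L'}$ gives $\limsup_{L,L'\to\infty}|c_L-c_{L'}|\le\Delta(\ell)$ for every $\ell$. By Proposition~\ref{prop:IM}, $c_L$ converges to a limit $m$. Comparing $\F$ with $\F_L$ and letting $L\to\infty$ gives~\eqref{eq:m}.

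The class $\FF(Q)$ does not depend on $b$, and replacing $b$ by $b+h$ shifts $\xi'$ by a vector of length $|h|\ell\le1/\ell$. By (F1) and~\eqref{eq:shift}, this changes $\Ex\,\partial_z\F(\xi')$ by at most $M/(\tau\ell)\le C\varepsilon(\ell)$. Now~\eqref{eq:modulus} follows from~\eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
\emph{Part (b).} For $d\le4D$ the bound is trivial, since $|\Ex\psi_z-m|\le2M$. Otherwise, the sample is homogeneous on the corners of the concentric square of side $d-2D$ in $Q$. There we use (F3) and~\eqref{eq:m}. The remaining plaquettes number at most $4Dd$, and each contributes at most $2M$. This proves (b).

\emph{Part (c).} Let $\Ex_\Sigma$ denote the expectation over the fluxes in the strip $\Sigma$, with all other fluxes fixed. If $Q\subset\Sigma$ then $Q^\downarrow\subset\Sigma$, so the proof of (b) also applies to $\Ex_\Sigma$. The strip is a union of at most $4L/d$ squares of side $d$. Therefore
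\begin{equation}\label{eq:strip}
  |\Ex_\Sigma\,\bar I_L^{\,d}-m|\le C\varepsilon(d)\qquad\text{for all values of the fluxes outside }\Sigma.
\end{equation}
This gives the second bound in (c). The first follows with $d=2L$, because $m_L=4L^2(2L+1)^{-2}\,\bar I_L^{\,2L}$ by~\eqref{eq:mean}.

\emph{Part (a).} Partition $\Z^2$ into blocks of $\ell\times\ell$ sites. In $\Lambda_L$, keep only the terms supported in a single block at distance greater than $D$ from $\Z^2\setminus\Lambda_L$. As $L\to\infty$, this changes $p_L$ by at most $C/\ell+o(1)$. The free energy $F_\ell$ of a block depends only on the fluxes inside it, so the blocks contribute bounded, independent, identically distributed variables. The sites outside these blocks contribute $o(1)$. By the law of large numbers, almost surely
\[
  \limsup_{L\to\infty}|p_L-\ell^{-2}\,\Ex\,F_\ell|\le C/\ell\qquad\text{for all }\ell.
\]
Hence $p_L$ converges to a non-random $p$ that depends only on the bulk. It also converges in mean, being bounded. By (c) we may pass to the limit in
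\[
  \Ex\,p_L(b_2)-\Ex\,p_L(b_1)=\int_{b_1}^{b_2}\Ex\,m_L\,\mathrm{d}b.
\]
Since $m$ is continuous in $b$ by~\eqref{eq:modulus}, $p$ is continuously differentiable and $\partial_bp=m$.

The block argument also applies to $\sigma=0$. In a block $|\psi_z|\le C_J\ell$, so the disorder changes $\Ex\,F_\ell$ by at most $C_J\sigma\ell^3$. Thus $|p-p^0|\le C(\ell^{-1}+\sigma\ell)$. The choice $\ell=\lceil\sigma^{-1/2}\rceil$ gives the bound used in Remark~\ref{rem:small}.

\emph{Zero temperature.} At fixed $L$, the $\psi_z$ converge boundedly as $\beta\to\infty$. Since $\Ex\,m_L\to m$ uniformly in $\beta$, the number $m$ has a limit as $\beta\to\infty$, which we take as its value at $\beta=\infty$. Parts (b) and (c), the bound~\eqref{eq:modulus} and the last displayed identity pass to the limit. The proof of (a) then applies unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:as}}

Let $\beta<\infty$ and fix the fluxes outside $\Sigma$. Put
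\[
  G(h)=|\Sigma|^{-1}F(\phi+h\mathbf 1_\Sigma),\qquad\text{so that}\qquad G'(0)=\bar I_L^{\,d}.
\]
In the gauge~\eqref{eq:gauge}, the flux $\mathbf 1_\Sigma$ comes from $A_{1,z}=-\max\{d-z_2,0\}$. This field satisfies $\sum_eA_e^2\le|\Sigma|d^2$. By Lemma~\ref{lem:flux}(b) there is a constant $C_1\ge1$ with
\[
  G(h)\le G(0)+hG'(0)+C_1d^2h^2\qquad\text{for all real }h.
\]
For $h=t/(2C_1d^2)$ we obtain
\begin{equation}\label{eq:sandwich}
  X_+-\frac t2\le\bar I_L^{\,d}\le X_-+\frac t2,\qquad X_\pm=\frac{G(\pm h)-G(0)}{\pm h}.
\end{equation}

Each of $X_\pm$ is an average of $G'(h')$ over values $|h'|\le h\le d^{-2}$. Apply~\eqref{eq:strip} at the field $b+h'$, and then~\eqref{eq:modulus}. This gives
\[
  |\Ex_\Sigma X_\pm-m|\le C\varepsilon(d).
\]

For $z\in\Sigma$ we have $|\psi_z|\le C_Jd$ by~\eqref{eq:psi}. As functions of $(\xi_z)_{z\in\Sigma}$, the $X_\pm$ are therefore Lipschitz in the Euclidean norm, with constant
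\[
  \lambda=\frac{2\sigma C_Jd}{h\sqrt{|\Sigma|}}\le\frac{Cd^{5/2}}{t\sqrt L}.
\]
A $\lambda$-Lipschitz function of independent standard Gaussian variables deviates from its mean by more than $u$ with probability at most $2\e^{-u^2/2\lambda^2}$~\cite[Theorem~5.6]{BLM}. Take $u=t/2$ in~\eqref{eq:sandwich} and average over the fluxes outside $\Sigma$. This is the claimed bound. It extends to $\beta=\infty$ by Fatou's lemma.

For $d_L\le L^{1/6}$ and fixed $t$ the bound is summable in $L$. As $\varepsilon(d_L)\to0$, almost sure convergence follows from the Borel--Cantelli lemma.\qed

\end{document}
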